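# A short proof that b-nil formal étaleness is equivalent to bijectivity of the relative Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta and Olander proved that a map of $\mathbf F_p$-algebras is b-nil formally étale if and only if its relative Frobenius is an isomorphism, and that it is enough for the relative Frobenius to be b-nil formally smooth. We give a short, self-contained proof of the full theorem. The hard implication uses the lifting property once. Apart from that, it needs only division by monic polynomials and the fact that finitely many nilpotent elements generate a nilpotent ideal.

## 1. Introduction

All rings are commutative $\mathbf F_p$-algebras, with no finiteness assumptions. For an ideal $I$ and a power $q$ of $p$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. It is also generated by the $q$-th powers of any generating set of $I$. The ideal $I$ is *b-nil* (nil of bounded index) if $I^{[q]}=0$ for some $q$.

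A ring map $\varphi\colon R\to S$ is *b-nil formally smooth* (resp. *b-nil formally étale*) if, for every $R$-algebra $A$ and every b-nil ideal $I\subset A$, every $R$-algebra map $S\to A/I$ has at least one (resp. exactly one) $R$-algebra lift $S\to A$.

Let $B=R\otimes_{\mathrm{Frob},R}S$, so that $r^p\otimes1=1\otimes\varphi(r)$, and regard $B$ as an $R$-algebra through the left factor. There are ring maps
$$
F\colon B\to S,\quad r\otimes s\mapsto\varphi(r)s^p,
\qquad\qquad
W\colon S\to B,\quad s\mapsto1\otimes s.
$$
The $R$-algebra map $F$ is the *relative Frobenius* of $\varphi$. The formulas give
$$
FW(s)=s^p\quad(s\in S),\qquad WF(b)=b^p\quad(b\in B).\tag{1}
$$

**Theorem** (Datta–Olander [DO, Theorem 1.3]). *The following are equivalent.*

- (a) *$\varphi$ is b-nil formally étale.*
- (b) *$F$ is b-nil formally étale.*
- (c) *$F$ is b-nil formally smooth.*
- (d) *$F$ is an isomorphism.*

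### Previous proofs

The lifting conditions are taken in [DO] from Morrow's 2019 Arizona Winter School notes. In [CDOS] they are traced back to Berthelot [Be, IV, Définition 1.5.1].

The implications (d)⇒(a)⇒(b)⇒(c) are routine, and the content of the theorem is (c)⇒(d). Its proof in [DO] has four stages.

1. A suitable b-nil thickening of $S$ is split, which shows that $S$ is a projective $B$-module.
2. Every b-nil formally smooth map is shown to have injective relative Frobenius. This uses an infinite tower of thickenings inspired by Gabber [Ga], the Frobenius twist of that tower, and their inverse limits.
3. It follows that b-nil formally smooth algebras over fields are reduced. Since $F$ is a universal homeomorphism on spectra, its base change to any perfect field is then an isomorphism.
4. Localization and Kaplansky's theorem, that projective modules over local rings are free, show that $F$ is an isomorphism.

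More recently, Carvajal-Rojas, Datta, Olander and Stäbler proved that lifts along b-nil ideals are unique exactly when $F$ is an epimorphism of rings [CDOS, Theorem 4.4]. They note that this gives a slightly different proof of (a)⇒(d) [CDOS, Remark 4.6]. That route relies on uniqueness of lifts, which is not assumed in (c).

### What is new

The contribution of this note is a direct proof of (c)⇒(d), given in §2. We split a slightly larger thickening than the one in stage 1. The splitting attaches to each $s\in S$ a polynomial $f_s$ over $B$ that satisfies
$$f_s^{\,p}=W(s)$$
in the polynomial ring itself. Comparing coefficients shows that $f_s$ is constant, and $s\mapsto f_s$ is the inverse of $F$. This replaces stages 2–4. The proof uses no inverse limits, prime ideals, fields, projective modules or ring epimorphisms, and it quotes no result from the papers cited.

Several ideas are borrowed. The ring $P/J$ below, and the idea of splitting $P/J\to S$, come from [DO], following Gabber's construction [Ga, Remark 13.6]. Working only with the identities (1) follows Gabber and Ramero, who proved that a weakly étale map that is invertible up to a power of Frobenius is an isomorphism [GR, Theorem 3.5.13]. The routine implications in §3 use the standard arguments, as in [DO].

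Sections 2 and 3 contain the whole proof of the Theorem. Section 4 is a supplement, showing that the inverse limit can also be removed from the characterization of b-nil formal smoothness in [DO].

## 2. The main implication

By (1), the following proposition gives (c)⇒(d).

**Proposition 1.** *Let $F\colon B\to S$ and $W\colon S\to B$ be ring maps satisfying (1). If $F$ is b-nil formally smooth, then $F$ is an isomorphism.*

*Proof.* Regard $S$ as a $B$-algebra via $F$. Let $P=B[T_x:x\in S]$, and let $\pi\colon P\to S$ be the $B$-algebra surjection with $\pi(T_x)=x$. By (1), its kernel contains the ideals
$$
J=\big(T_x^{p}-W(x):x\in S\big)\ \supset\ J^{[p]}=\big(T_x^{p^2}-W(x)^p:x\in S\big).
$$
The listed generators are monic polynomials in separate variables. By division with remainder, each class modulo $J$ (resp. $J^{[p]}$) contains exactly one polynomial of degree $<p$ (resp. $<p^2$) in every variable.

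**Step 1: lift.** For every $f\in P$,
$$
f^p\equiv W\pi(f)\pmod J.\tag{2}
$$
Indeed, both sides define ring maps $P\to P/J$. They agree on $B$ by (1), and on the variables by the definition of $J$.

So $\pi(f)=0$ implies $f^p\in J$, and hence $f^{p^2}\in J^{[p]}$. The surjection $P/J^{[p]}\to S$ therefore has b-nil kernel. By hypothesis it has a $B$-algebra section $\sigma\colon S\to P/J^{[p]}$.

For $s\in S$, let $f_s\in P$ be the polynomial of degree $<p$ in every variable that is congruent to $\sigma(s)$ modulo $J$. Then
$$
s\mapsto f_s\ \text{ is $B$-linear},\qquad f_1=1,\qquad\pi(f_s)=s.\tag{3}
$$

**Step 2: take $p$-th powers.** Since $f_s$ and $\sigma(s)$ agree modulo $J$, their $p$-th powers agree modulo $J^{[p]}$. Thus
$$
f_s^{\,p}\equiv\sigma(s^p)=\sigma(FW(s))\equiv W(s)\pmod{J^{[p]}}.
$$
Both $f_s^{\,p}$ and the constant $W(s)$ have degree $<p^2$ in every variable. Hence $f_s^{\,p}=W(s)$ in $P$.

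Write $f_s=c_0+c_1m_1+\dots+c_nm_n$, where $c_i\in B$ and the $m_i$ are distinct nonconstant monomials. Then $c_0^p+\sum_{i\ge 1}c_i^pm_i^p$ is constant, so $c_1^p=\dots=c_n^p=0$. Thus, for every $s\in S$, the ideal
$$C(s)=(c_1,\dots,c_n)\subset B$$
generated by the coefficients of the nonconstant terms of $f_s$ is nilpotent.

**Step 3: compare coefficients.** Fix $s$ and keep this notation. By (3) we have $s=c_0\cdot1+\sum_{i\ge1}c_i\cdot\pi(m_i)$, and therefore
$$
f_s=c_0+\sum_{i=1}^nc_i\,f_{\pi(m_i)}.
$$
Comparing nonconstant terms gives $C(s)\subset C(s)N$, where $N=\sum_{i=1}^nC(\pi(m_i))$. By Step 2, $N$ is a finite sum of nilpotent ideals, so it is nilpotent. Iterating the inclusion gives $C(s)\subset C(s)N^k=0$ for large $k$.

Hence $f_s\in B$ for all $s$. By (3), $F(f_s)=s$ and $f_{F(b)}=bf_1=b$. So $s\mapsto f_s$ is inverse to $F$. ∎

## 3. The routine implications

**(a)⇒(b).** Let $\beta\colon B\to A$ be a ring map, $I\subset A$ a b-nil ideal, and $g\colon S\to A/I$ a $B$-algebra map. By (a), $g$ has exactly one $R$-algebra lift $h\colon S\to A$. It remains to show that $h$ is a $B$-algebra map, that is, $hF=\beta$.

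The maps $hF$ and $\beta$ agree on $R\otimes1$, and they agree modulo $I$. Since $W\varphi(r)=r^p\otimes1$, both $hFW$ and $\beta W$ are $R$-algebra maps $S\to A$ when $A$ is given the structure map $r\mapsto\beta(r^p\otimes1)$. They agree modulo $I$, so they are equal by the uniqueness in (a). As $R\otimes1$ and $W(S)$ generate $B$, we get $hF=\beta$.

**(b)⇒(c).** This is immediate from the definitions.

**(d)⇒(a).** Let $A$ be an $R$-algebra, $I\subset A$ a b-nil ideal, and $g\colon S\to A/I$ an $R$-algebra map. By lifting successively along the finitely many maps $A/I^{[p^{k+1}]}\to A/I^{[p^k]}$ needed to reach $A$, we may assume $I^{[p]}=0$.

Then $\theta\colon A/I\to A$, $a+I\mapsto a^p$, is a well-defined ring map. Since $\theta g\varphi(r)=r^p\cdot1_A$, there is an $R$-algebra map
$$
\tau\colon B\to A,\qquad r\otimes s\mapsto r\cdot\theta(g(s)).\tag{4}
$$
It lifts $gF$, so $\tau F^{-1}$ lifts $g$. Conversely, any $R$-algebra lift $h$ of $g$ satisfies
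$$hF(r\otimes s)=r\cdot h(s)^p=\tau(r\otimes s),$$
so $h=\tau F^{-1}$.

Together with Proposition 1, this proves the Theorem. ∎

## 4. Supplement: b-nil formal smoothness

The tower of stage 2 is also used in [DO] to prove the following result. The congruence (2) makes it unnecessary here too.

Keep the notation of §1. Let $(x_i)$ be any family of generators of $S$ as a $B$-algebra, and put
$$E=B[T_i]_i\big/\big(T_i^p-W(x_i)\big)_i.$$
Let $\pi\colon E\to S$ be the $B$-algebra surjection with $\pi(T_i)=x_i$.

**Proposition 2** ([DO, Theorem 1.4]). *The map $\varphi$ is b-nil formally smooth if and only if $\pi$ has a $B$-algebra section. In that case $S$ is a projective $B$-module and $F$ has a $B$-linear left inverse, so $F$ is faithfully flat.*

*Proof.* Exactly as in (2), we have $e^p=W\pi(e)$ for all $e\in E$. In particular $\ker\pi$ is b-nil. If $\varphi$ is b-nil formally smooth, then $\pi$ has an $R$-algebra section $\sigma$. It is automatically a $B$-algebra map, because
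$$
\sigma F(r\otimes s)=r\cdot\sigma(s)^p=r\cdot W\pi\sigma(s)=r\cdot W(s)=r\otimes s.
$$

Conversely, let $\sigma$ be a $B$-algebra section. As in §3, it suffices to lift an $R$-algebra map $g\colon S\to A/I$ when $I^{[p]}=0$. Choose lifts $a_i\in A$ of the elements $g(x_i)$. The map $\tau$ of (4) satisfies $\tau(W(x_i))=a_i^p$, so it extends to a ring map $\eta\colon E\to A$ with $\eta(T_i)=a_i$. Then $\eta$ lifts $g\pi$, so $\eta\sigma$ lifts $g$.

Finally, $E$ is a free $B$-module on the monomials of degree $<p$ in every variable. The section $\sigma$ makes $S$ a direct summand of $E$. The constant coefficient of $\sigma(s)$ gives a $B$-linear left inverse of $F$. ∎
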